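\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}

\title{Even very stable Higgs bundles via lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Gonz\'alez--Hausel classification of even very stable Higgs bundles of type $(1,\dots,1)$. A cyclic vector turns the nilpotent points of an even upward flow into lattices in one fixed vector space, and the classification is then read off from a companion matrix. We also give a short proof of the reformulation by even minuscule weights.
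\end{abstract}

\section{Introduction}

This paper gives a new proof of the classification theorem of \cite{GH}, by linear algebra over the local rings of a curve.

Very stable Higgs bundles were defined by Hausel and Hitchin in \cite{HH}. Fix a smooth complex projective curve $C$ of genus $g\ge2$, with canonical bundle $K$, and write $\M$ for the moduli space of semistable Higgs bundles $(E,\Phi)$ on $C$ of rank $n\ge2$ and degree $d$. The group $\T=\C^\times$ rescales $\Phi$. A stable fixed point $\calE$ is \emph{very stable} when its upward flow
\[
W^+_\calE=\{x\in\M:\lim_{\lambda\to0}\lambda\cdot x=\calE\}
\]
is closed. It has \emph{type $(1,\dots,1)$} when its underlying bundle is a sum of line bundles $L_0\oplus\dots\oplus L_{n-1}$ and its Higgs field is the sum of non-zero maps $b_i:L_{i-1}\to L_iK$, for $1\le i\le n-1$. We denote the divisor of $b_i$ by $\delta_i$.

\begin{theorem}[{\cite[Theorem 4.16]{HH}}]\label{hh}
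A stable fixed point of type $(1,\dots,1)$ is very stable exactly when $\delta_1+\dots+\delta_{n-1}$ is reduced.
\end{theorem}

The element $-1\in\T$ gives an involution $\theta$ of $\M$, whose stable fixed points come from $U(p,n-p)$-Higgs bundles \cite{GPR}. Gonz\'alez and Hausel call $\calE$ \emph{even very stable} when the \emph{even upward flow} $W^{2+}_\calE=W^+_\calE\cap\M^\theta$ is closed, or equivalently when $\calE$ is its only nilpotent point. Their classification, which we reprove in Section~\ref{even}, is the following.

\begin{theorem}[{\cite[Theorem 1.2 and Propositions 3.5--3.7]{GH}}]\label{main}
A stable fixed point of type $(1,\dots,1)$ is even very stable if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $\delta_i$ and $\delta_j$ have no common point whenever $i-j$ is odd;
\item[(b)] $\delta_2+\dots+\delta_{n-2}$ is reduced.
\end{enumerate}
\end{theorem}

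This is the statement established in the body of \cite{GH}. The introduction there words (a) as ``$\delta_i+\delta_j$ is reduced''. That has to be read as above, because multiple points of $\delta_1$ and $\delta_{n-1}$ must be allowed; see Remark~\ref{wording}. The equivalent statement in terms of even minuscule weights is Theorem~\ref{weights}.

The proofs in \cite{HH} and \cite{GH} start from the Hitchin section and reach the other upward flows by Hecke transformations. In \cite{GH} this is an induction on $\deg(\delta_1+\dots+\delta_{n-1})$. It needs the results of \cite[Section 4]{HH} on how Hecke transformations affect stability and upward flows, and it has to follow the parity of weights through each step. The later extensions of Theorem~\ref{hh} by Gonz\'alez, to semisimple groups \cite{G1} and to parabolic Higgs bundles \cite{G2}, also proceed by Hecke transformations from a section of the Hitchin map. We know of no other proof of Theorem~\ref{main}.

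Our argument involves no fixed point other than $\calE$. In Section~\ref{flows} we observe that a nilpotent point of $W^+_\calE$ is identified with $\calE$ at the generic point of $C$, so that it is described by its stalks. The main step is Proposition~\ref{rigid}, which replaces the induction: under (a) and (b), a stalk different from that of $\calE$ would give the Higgs field either a pole or a non-zero eigenvalue. About $\M$ we use only the general facts, valid for fixed points of every type, that are stated in Section~\ref{background}. No result of \cite{GH} is used, and Theorem~\ref{hh} comes out as a by-product in Remark~\ref{byproduct}.

Several ingredients are borrowed. The use of a cyclic vector is modelled on the companion matrix form of the Hitchin section \cite{Hitchin}. Lattices preserved by a Higgs field are the points of the affine Springer fibres of \cite{KL}. Gluing them into Higgs bundles is the idea behind Ng\^o's product formula \cite{Ngo}, and it is how Hecke transformations are defined in \cite{G1}. Finally, the two lattices in Proposition~\ref{flexible} are the examples of \cite[Propositions 3.5 and 3.6]{GH}, written down in one step instead of as composites of Hecke transformations.

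\section{Upward flows and lattices}\label{flows}

In this section we reduce Theorem~\ref{main} to a question at a single point of $C$. Throughout, $\calE=(E^\circ,\varphi)$ is a stable fixed point of type $(1,\dots,1)$, with $E^\circ=L_0\oplus\dots\oplus L_{n-1}$ and $\varphi=b_1+\dots+b_{n-1}$.

\subsection{Upward flows in $\M$}\label{background}

We use three standard facts. The endomorphisms of a stable Higgs bundle are the scalars. The characteristic polynomial defines the Hitchin map $h:\M\to\calA$, a proper equivariant map to a vector space with positive $\T$-weights \cite{Nitsure}; its zero fibre consists of the nilpotent Higgs bundles. The upward flow $W^+_\calE$ is locally closed and is equivariantly isomorphic to a vector space with positive $\T$-weights \cite[Proposition 2.1]{HH}, so the same is true of $W^{2+}_\calE$.

The two definitions of even very stability agree, as in \cite[Proposition 2.14]{HH}. Indeed, if $W^{2+}_\calE$ is closed, then $W^{2+}_\calE\cap h^{-1}(0)$ is complete, affine and $\T$-invariant, so it is $\{\calE\}$. Conversely, if this intersection is $\{\calE\}$, then $h|_{W^{2+}_\calE}$ is finite by the graded Nakayama lemma. The inclusion $W^{2+}_\calE\to\M$ is then proper, and its image is closed.

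\begin{definition}
An \emph{$\calE$-flag} on a Higgs bundle $(E,\Phi)$ is a chain of subbundles $0=E_0\subset E_1\subset\dots\subset E_n=E$ with $\Phi(E_i)\subset E_{i+1}K$, together with isomorphisms $E_{i+1}/E_i\cong L_i$ under which $\Phi$ induces $b_1,\dots,b_{n-1}$. We put $E_i=E$ for $i>n$.
\end{definition}

We quote the general description of upward flows by filtrations, specialised to $\calE$.

\begin{proposition}[{\cite[Proposition 3.4]{HH}}]\label{filtration}
A point of $\M$ lies in $W^+_\calE$ if and only if it admits an $\calE$-flag.
\end{proposition}

The formulation in \cite{HH} asks for a filtration whose associated graded Higgs bundle is isomorphic to $\calE$. This is the same thing, since the grading of $\calE$ is unique up to a shift: the difference of two grading operators commutes with $\varphi$, so it is a scalar. We also need the following well-known properties.

\begin{lemma}\label{flag}
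A Higgs bundle with an $\calE$-flag is stable. An isomorphism between two Higgs bundles with $\calE$-flags preserves the chains of subbundles.
\end{lemma}

\begin{proof}
If $F\subset E$ is an invariant subbundle, then $\bigoplus_i(F\cap E_{i+1})/(F\cap E_i)$ is an invariant subsheaf of $E^\circ$ with the same rank and degree. So $(E,\Phi)$ inherits stability from $\calE$.

Given an isomorphism $\gamma:(E,\Phi)\to(E',\Phi')$, take the least $r\ge0$ such that $\gamma(E_i)\subset E'_{i+r}$ for all $i$. If $r>0$, the induced maps $L_i\to L_{i+r}$ form a non-zero nilpotent endomorphism of $\calE$, which is impossible.
\end{proof}

\subsection{Admissible lattices}

Let $V$ be the $\C(C)$-vector space of rational sections of $E^\circ$, and $V_k\subset V$ that of $L_0\oplus\dots\oplus L_{k-1}$. Let $\sigma$ be the involution of $V$ acting by $(-1)^i$ on the sections of $L_i$.

Fix $c\in C$, with local ring $\calO$ and uniformiser $z$, and let $m_i$ be the multiplicity of $c$ in $\delta_i$. Trivialising $K$ near $c$, we regard $\varphi$ as an endomorphism of $V$. We can successively choose generators $e_i$ of the stalks of the $L_i$ at $c$ so that
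\[
\varphi e_{i-1}=z^{m_i}e_i\quad(1\le i\le n-1),\qquad \varphi e_{n-1}=0.
\]
A \emph{lattice} at $c$ is the $\calO$-span of a basis of $V$. The \emph{standard} lattice is the stalk $\bigoplus_i\calO e_i$ of $E^\circ$.

\begin{definition}\label{admissible}
A lattice $M$ at $c$ is \emph{admissible} if $\varphi M\subset M$ and $M$ has a basis of the form
\begin{equation}\label{basis}
f_k=e_k+\sum_{\substack{l<k\\ k-l\text{ even}}}u_{kl}\,e_l,\qquad u_{kl}\in\C(C),\quad 0\le k\le n-1.
\end{equation}
\end{definition}

Note that if a lattice $M$ has a basis with $f_k\in e_k+V_k$ for all $k$, then $f_0,\dots,f_{k-1}$ is a basis of $M\cap V_k$. Moreover, we still have a basis after replacing $f_k$ by any element of $M\cap(e_k+V_k)$.

\begin{proposition}\label{local}
The fixed point $\calE$ is even very stable if and only if, at every $c\in C$, the standard lattice is the only admissible one.
\end{proposition}

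\begin{proof}
Fix a non-zero rational section $v$ of $L_0$ and a rational trivialisation of $K$. Then $v,\varphi v,\dots,\varphi^{n-1}v$ is a basis of $V$.

Suppose that all admissible lattices are standard. Let $(E,\Phi)\in W^{2+}_\calE$ be nilpotent, and give it an $\calE$-flag by Proposition~\ref{filtration}. View $v$ as a rational section of $E_1=L_0$. Then $\Phi^iv$ is a rational section of $E_{i+1}$ with image $\varphi^iv$ in $L_i$. Therefore
\[
\Phi^iv\longmapsto\varphi^iv\qquad(0\le i\le n-1)
\]
identifies the space of rational sections of $E$ with $V$. It takes $\Phi$ to $\varphi$, because $\Phi^n=0$, and it takes $E_{i+1}\to L_i$ to the projection of $V_{i+1}$ onto its last summand. So the stalk of $E$ at any $c$ is a $\varphi$-invariant lattice $M$ with a basis $f_k\in e_k+V_k$.

As $(E,\Phi)$ is stable and fixed by $\theta$, there is an isomorphism $\tau:(E,\Phi)\to(E,-\Phi)$. The $E_i$ give an $\calE$-flag on the target too, once the isomorphism with $L_i$ is multiplied by $(-1)^i$. By Lemma~\ref{flag}, $\tau$ preserves the line bundle $E_1$, so we can rescale it to have $\tau v=v$. Then $\tau\Phi^iv=(-1)^i\Phi^iv$, that is, $\tau=\sigma$. Hence $\sigma M=M$, and the vectors $\frac12(f_k+(-1)^k\sigma f_k)$ are a basis of $M$ of the form \eqref{basis}. Thus every stalk of $E$ is admissible, hence standard, and $(E,\Phi)\cong\calE$.

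Conversely, suppose that $\calE$ is even very stable, and let $M$ be admissible at $c$. Let $E$ be the sheaf of those rational sections of $E^\circ$ which are regular away from $c$ and lie in $M$ at $c$. It is a vector bundle on which $\varphi$ is a nilpotent Higgs field. By \eqref{basis}, the subspaces $V_k$ cut out an $\calE$-flag, and $\sigma$ is an isomorphism $(E,\varphi)\to(E,-\varphi)$. So $(E,\varphi)\in W^{2+}_\calE$ by Lemma~\ref{flag} and Proposition~\ref{filtration}, and there must be an isomorphism $\gamma:\calE\to(E,\varphi)$. By Lemma~\ref{flag} it maps $L_0$ to $E_1=L_0$, so it multiplies $v$ by a constant. Since it commutes with $\varphi$, it multiplies all of $V$ by that constant. Hence $M$ is standard.
\end{proof}

\section{Even very stable fixed points}\label{even}

In this section we decide when a non-standard admissible lattice exists. At the point $c$, the conditions of Theorem~\ref{main} read as follows:
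\begin{enumerate}
\item[(A)] all the indices $i$ with $m_i>0$ have the same parity;
\item[(B)] $m_2+\dots+m_{n-2}\le1$.
\end{enumerate}

\begin{proposition}\label{flexible}
If \textup{(A)} or \textup{(B)} fails, then there is a non-standard admissible lattice at $c$.
\end{proposition}

\begin{proof}
If (A) fails, choose $i<j$ of different parity with $m_i,m_j>0$. Put $s=1$ and
\[
f_j=e_j+z^{-1}e_{i-1}.
\]
If (A) holds and (B) fails, choose $2\le i\le j\le n-2$ with $m_i,m_j>0$, and with $m_i\ge2$ if $i=j$. By (A), $j-i$ is even and $m_{i-1}=m_{j+1}=0$. Put $s=2$ and
\[
f_j=e_j+z^{-1}e_{i-2},\qquad f_{j+1}=\varphi f_j=e_{j+1}+z^{-1}e_{i-1}.
\]
In both cases leave the other vectors unchanged: $f_k=e_k$. This basis has the form \eqref{basis}, and it spans a non-standard lattice $M$ which contains $ze_j$.

Since $m_j>0$, the image under $\varphi$ of an unchanged vector is an $\calO$-multiple of an unchanged vector or of $ze_j$. It remains to consider
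\[
\varphi f_{j+s-1}=\varphi e_{j+s-1}+z^{m_i-1}e_i.
\]
The first term is zero or an $\calO$-multiple of the unchanged vector $e_{j+s}$. The second is an $\calO$-multiple of the unchanged vector $e_i$ if $i<j$, and of $ze_j$ if $i=j$. So $\varphi M\subset M$.
\end{proof}

We turn to the converse.

\begin{proposition}\label{rigid}
If \textup{(A)} and \textup{(B)} hold, then every admissible lattice $M$ at $c$ is standard.
\end{proposition}

\begin{proof}
If all the $e_k$ lie in $M$, they are a basis of it. Otherwise take the least $k$ with $e_k\notin M$. Then $e_0,\dots,e_{k-1},f_k,\dots,f_{n-1}$ is a basis of $M$, and
\begin{equation}\label{lower}
M\cap V_k=\calO e_0\oplus\dots\oplus\calO e_{k-1}.
\end{equation}
After deleting from $f_k$ the terms $u_{kl}e_l$ with $u_{kl}\in\calO$, we have
\[
f_k=e_k+u,\qquad u=u_ie_i+u_{i+2}e_{i+2}+\dots+u_{k-2}e_{k-2},
\]
where $k-i$ is even and positive, and $u_i$ has a pole at $c$. The identity
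\begin{equation}\label{key}
\varphi e_{k-1}=z^{m_k}f_k-z^{m_k}u
\end{equation}
shows that $z^{m_k}u\in M\cap V_k$. By \eqref{lower}, all the $z^{m_k}u_l$ lie in $\calO$. In particular $m_k>0$, and so $m_{i+1}=0$ by (A).

Suppose that $k=n-1$. Then $\varphi f_k=\varphi u$ lies in $M\cap V_k$. Its coefficient of $e_{i+1}$ is $u_i$, which has a pole. This contradicts \eqref{lower}.

Suppose that $k\le n-2$. Since $2\le i+2\le k$, condition (B) gives $m_k=1$ and $m_l=0$ for $i+2\le l<k$. By \eqref{key}, $\varphi$ acts on the linearly independent vectors $e_i,\dots,e_{k-1}$ of $M/zM$ by
\[
e_i\mapsto e_{i+1}\mapsto\dots\mapsto e_{k-1}\mapsto-\sum_l(zu_l)(c)\,e_l .
\]
This is a companion matrix with determinant $\pm(zu_i)(c)\ne0$, which contradicts the nilpotency of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{local}, \ref{flexible} and \ref{rigid}, $\calE$ is even very stable if and only if (A) and (B) hold at every point of $C$. These are the conditions (a) and (b).
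\end{proof}

\begin{remark}\label{wording}
Take $n=3$ and $E^\circ=\calO_C\oplus K^{-1}(2c)\oplus K^{-2}(2c)$, with $\delta_1=2c$ and $\delta_2=0$. The non-zero proper invariant subbundles are $L_2$ and $L_1\oplus L_2$, and $\deg L_0\ge\deg L_1>\deg L_2$, so this fixed point is stable. It is even very stable although $\delta_1+\delta_2$ is not reduced. This agrees with \cite[Proposition 3.7 and Theorem 3.13]{GH}, and it explains our wording of (a).
\end{remark}

\begin{remark}\label{byproduct}
To prove Theorem~\ref{hh}, drop the parity condition from \eqref{basis}. Section~\ref{flows}, with $W^+_\calE$ in place of $W^{2+}_\calE$ and without the steps involving $\sigma$, then characterises very stability. If $\sum_lm_l\ge2$, the first lattice of Proposition~\ref{flexible} works for any $i\le j$ with $m_i,m_j>0$, provided $m_i\ge2$ when $i=j$. If $\sum_lm_l\le1$, argue as in Proposition~\ref{rigid} with $u=\sum_{l=i}^{k-1}u_le_l$. Now $m_k=1$ and all the other $m_l$ vanish, so the companion matrix gives a contradiction for every $k$.
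\end{remark}

\subsection{Even minuscule weights}

We finish with the translation into weights of $\GL(n,\C)$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard characters, and put $\omega_i=\epsilon_1+\dots+\epsilon_i$ and $\omega_0=0$. The positive root $\epsilon_p-\epsilon_q$, with $p<q$, has height $q-p$. The dominant weights are
\[
\mu=m_1\omega_1+\dots+m_{n-1}\omega_{n-1}+a\omega_n,\qquad m_i\in\Z_{\ge0},\quad a\in\Z.
\]

\begin{definition}[{\cite[Definition 3.8]{GH}}]
A dominant weight $\mu$ is \emph{even minuscule} if there is no non-empty sum $\beta$ of positive roots of even height such that $\mu-\beta$ is dominant.
\end{definition}

The next statement combines \cite[Propositions 3.9 and 3.12]{GH}. The first paragraph of the proof is their argument. The rest replaces their case analysis by a telescoping sum.

\begin{proposition}\label{combinatorics}
A dominant weight $\mu$ is even minuscule if and only if $m_1,\dots,m_{n-1}$ satisfy \textup{(A)} and \textup{(B)}.
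\end{proposition}

\begin{proof}
If (A) or (B) fails, take $i,j,s$ as in the proof of Proposition~\ref{flexible}. Then
\[
\beta=\sum_{l=1}^s(\epsilon_{i-s+l}-\epsilon_{j+l})=\omega_i+\omega_j-\omega_{i-s}-\omega_{j+s}
\]
is a sum of positive roots of even height $j-i+s$, and $\mu-\beta$ is dominant.

Conversely, suppose that (A) holds and that $\mu-\beta$ is dominant for some $\beta$ as in the definition. We show that (B) fails. A positive root of even height is a sum of roots of height two, so $\beta=\sum_{l=1}^{n-2}t_l(\epsilon_l-\epsilon_{l+2})$ with integers $t_l\ge0$, not all zero. Extend $t_1,\dots,t_{n-2}$ and $m_1,\dots,m_{n-1}$ by zero to all integer indices, and put $x_i=t_i-t_{i+1}$. Then
\begin{equation}\label{dominance}
x_i-x_{i-2}=t_{i-1}+t_i-t_{i-2}-t_{i+1}\le m_i\qquad\text{for all }i\in\Z.
\end{equation}
For $1\le i\le n-1$ this is the dominance of $\mu-\beta$, and for the other $i$ it holds because $t_{i-1}=t_i=0$.

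By (A), the $m_i$ vanish on one parity class. Along that class $x$ is non-increasing and finitely supported, hence zero. Let $t_p$ and $t_q$ be the first and last non-zero terms of $t$, so that $1\le p\le q\le n-2$. Then $x_{p-1}=-t_p<0$ and $x_q=t_q>0$, so $p-1$ and $q$ both lie in the other parity class. Summing \eqref{dominance} over $i=p+1,p+3,\dots,q$ gives
\[
2\le x_q-x_{p-1}\le m_2+\dots+m_{n-2}.\qedhere
\]
\end{proof}

Write $\delta_i(c)$ for the multiplicity of $c$ in $\delta_i$, and choose a divisor $\delta_0$ with $L_0\cong\calO_C(\delta_0)$. Theorem~\ref{main} and Proposition~\ref{combinatorics} together give the second form of the classification.

\begin{theorem}[{\cite[Theorem 3.13]{GH}}]\label{weights}
A stable fixed point of type $(1,\dots,1)$ is even very stable exactly when all the weights $\mu(c)=\delta_0(c)\,\omega_n+\sum_{i=1}^{n-1}\delta_i(c)\,\omega_i$, for $c\in C$, are even minuscule.
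\end{theorem}

\end{document}
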